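\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pmin}{P_{\min}}
\newcommand{\Pmax}{P_{\max}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Mode stability of accelerating and rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Teukolsky equation on the spinning C-metric, which describes a rotating black hole accelerated by a conical singularity along its axis. When the singularity is a string, we prove that there are no modes of spin $0$, $\pm1$ or $\pm2$ with frequency in the closed upper half-plane. This holds for all subextremal values of the mass, the rotation and the acceleration.

The radial equation has four regular singular points. A truncated singular integral operator intertwines it with a Sturm--Liouville equation whose coefficients are real for real frequencies. In the frequency range where the new equation is still superradiant, a mode would cross a potential barrier without reflection, and a convexity argument excludes this. We finish by showing that the assumption on the axis is needed: if the string is replaced by a strut and the acceleration is large, the equation of spin $\pm2$ has exponentially growing modes.
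\end{abstract}

\section{Introduction}\label{intro}
A black hole is called \textit{mode stable} if the linear wave equations on its exterior have no separated solutions that are regular at the horizons and fail to decay in time. This is the first property to establish in any proof of stability. For a rotating black hole it does not follow from conservation of energy, because the energy is indefinite. This effect is known as \textit{superradiance}. For the Kerr family, mode stability is due to Whiting \cite{whiting}, and it was extended to real frequencies in \cite{sr,ampw}.

The Kerr family is contained in a larger family of exact solutions in which the black hole also accelerates \cite{pd}. With mass $M$, rotation $a$, charge $q$ and acceleration $A>0$, this \textit{spinning C-metric} is given by \cite{ht,gp}
\begin{multline*}
\frac{1}{(1-Arx)^2}\Big[-\frac{\Delta}{\Sigma}\big(dt-a(1-x^2)d\phi\big)^2+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{dx^2}{G}\Big)\\
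+\frac{G}{\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2\Big],
\end{multline*}
where $\Sigma=r^2+a^2x^2$ and $-1\le x\le 1$. We use units in which $A=1$. Then
\begin{equation*}
\Delta(r)=(1-r^2)(r-r_-)(r-r_+),\qquad G(x)=(1-x^2)P(x),\qquad P(x)=1-\sigma x+\tau x^2,
\end{equation*}
with
\begin{equation*}
\sigma=r_++r_-=2M,\qquad \tau=r_+r_-=a^2+q^2,\qquad d:=r_+-r_-.
\end{equation*}
Throughout, the black hole is \textit{subextremal}: $0\le r_-<r_+<1$. Its exterior lies between the event horizon $r=r_+$ and the acceleration horizon $r=1$.

On $[-1,1]$ the polynomial $P$ decreases from $\Pmax=1+\tau+\sigma$ to $\Pmin=1+\tau-\sigma>0$. If $\phi$ has period $2\pi C$, the two halves of the axis have cone angles $2\pi C\Pmax$ and $2\pi C\Pmin$. They cannot both be regular, and the conical singularity supplies the accelerating force. An angle below $2\pi$ is a \textit{string}, and an angle above $2\pi$ is a \textit{strut}. The azimuthal numbers $m$ lie in $\mathbb{Z}/C$. Hence, if there is no strut,
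\begin{equation}\label{string}
m=0\qquad\text{or}\qquad |m|\ge\Pmax .
\end{equation}

Massless fields of spin $s$ are governed by the Teukolsky equation. The values $s=0$ and $s=\pm1$ describe scalar and Maxwell test fields. The values $s=\pm2$ describe gravitational perturbations when $q=0$. For fields proportional to $e^{-i\omega t+im\phi}$ the equation separates \cite{bcg,kofron}. Put
\begin{equation*}
K=\omega(r^2+a^2)-am,\qquad H=a\omega(1-x^2)-m,\qquad B=H+\tfrac{s}{2}G'.
\end{equation*}
With a suitable normalization of the separation constant $\lambda$, the separated equations are
\begin{align}
\Delta^{-s}(\Delta^{s+1}R')'+\Big[\frac{K^2-isK\Delta'}{\Delta}+2isK'+\frac{(s+1)(2s+1)}{6}\Delta''-\lambda\Big]R&=0,\label{radial}\\
(GS')'+\Big[-\frac{B^2}{G}+2sH'+\frac{2s^2+1}{6}G''+\lambda\Big]S&=0.\label{angular}
\end{align}

\begin{definition}
Let $r_K$ be a primitive of $K/\Delta$ on $(r_+,1)$. A solution $R$ of \eqref{radial} is \emph{outgoing} if $\Delta^se^{ir_K}R$ is smooth at $r_+$ and $e^{-ir_K}R$ is smooth at $1$. A \emph{mode} of frequency $\omega$ consists of an outgoing solution $R\not\equiv0$ of \eqref{radial} and a bounded solution $S\not\equiv0$ of \eqref{angular}, with the same $\lambda\in\mathbb{C}$.
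\end{definition}

The question is whether modes with $\Im\omega\ge0$ exist. Quasinormal frequencies of accelerating black holes have been computed numerically in \cite{dfm,xl,cch}. Recently, Silva \cite{silva} derived mode stability from the positivity of an effective potential, apart from a range of parameters for the scalar field. Positivity of a potential does not control superradiance, and we know of no proof for rotating members of the family.

The closest rigorous results concern Kerr--de Sitter black holes, whose radial equation also has four singular points. Umetsu \cite{umetsu} studied its integral transformations. Casals and Teixeira da Costa \cite{ctdc} used its hidden symmetries to exclude modes outside a window of superradiant frequencies; see also \cite{hiz}. Hintz \cite{hintz} proved mode stability for scalar fields on these spacetimes.

Our main result, Theorem \ref{main}, is that under \eqref{string} there are no modes with $\Im\omega\ge0$, for $s=0,\pm1$ and any $q$, and for $s=\pm2$ and $q=0$. Neither the rotation nor the acceleration is assumed small. Theorem \ref{strut} shows that \eqref{string} cannot be dropped when $s=\pm2$. Both are statements about the Teukolsky equation; we do not reconstruct the perturbed metric.

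The radial operator also appears in tomography. For $s=0$ and $K=0$, the operator in \eqref{radial} is, up to a sign and an additive constant, the operator that Al-Aifari and Katsevich \cite{ak} attach to the truncated Hilbert transform with overlap. Its singular points here are $-1<r_-<r_+<1$. In \cite{ak} the integral operator intertwines two Sturm--Liouville problems, each posed across an interior singular point, and the conditions at the singular points are read off from the local behavior of the integral. Our transformation has a similar form but works in the opposite direction, using an integral operator to learn about the differential equation. We continue a mode across one horizon, truncate it at the other, and integrate it against a kernel $(\eta-y)_+^{\mu-1}$, which has the homogeneity of the Hilbert kernel when $\mu=0$.

As a transformation of Heun's equation, this is a known Euler transformation \cite{ks,umetsu}, and it realizes a symmetry of the kind used in \cite{ctdc}. As in that paper, a flux identity then excludes all real frequencies outside a window. The main work is to close this window.

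In Section \ref{sec:int} we prove the intertwining relation. Section \ref{sec:ang} contains lower bounds for the separation constant. In Section \ref{sec:real} we exclude real frequencies, and in Section \ref{sec:upper} we pass to the upper half-plane. The growing modes are constructed in Section \ref{sec:strut}.

\section{Introducing an integral operator}\label{sec:int}
The aim of this section is to replace \eqref{radial} by an equation with real coefficients. We assume $\Im\omega\ge0$. Set
\begin{equation*}
y_\pm=1-\tau\pm d,\qquad F(y)=y(y-y_-)(y-y_+).
\end{equation*}
Then $0<y_-<y_+$ and $y_-y_+=(1+\tau)^2-\sigma^2$, and $F>0$ on $(0,y_-)$. Further, let
\begin{gather*}
k=(1+a^2)\omega-am,\qquad j=(1-a^2)\omega+am,\qquad N(y)=(1+\tau)k-jy,\\
w(y)=\lambda+(s^2-1)\big(y-\tfrac23(1-\tau)\big).
\end{gather*}

\begin{definition}
The \emph{transformed equation} is
\begin{equation}\label{trans}
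(Fv')'+\frac{Q}{F}\,v=0\ \text{ on }(0,y_-),\qquad Q=N^2-k^2(y_--y)(y_+-y)-Fw.
\end{equation}
Let $X=\sigma k/F'(0)$ and $Y=N(y_-)/F'(y_-)$. A solution $v$ is \emph{outgoing} if $y^{iX}v$ is analytic at $0$ and $(y_--y)^{-iY}v$ is analytic at $y_-$.
\end{definition}

We have $Q(0)=\sigma^2k^2$ and $Q(y_-)=N(y_-)^2$, so the exponents at the endpoints are $\pm iX$ and $\pm iY$. The outgoing exponents $-iX$ and $iY$ have nonnegative real parts, which are positive when $\Im\omega>0$. Thus the two analytic factors of a nontrivial outgoing solution do not vanish at the endpoints. We will also use that a solution which is smooth at a regular singular point is analytic there.

\subsection{A change of variable}
Define
\begin{equation*}
\cL[\Delta,K,s]\psi=\Delta\psi''+\big((1-s)\Delta'-2iK\big)\psi'+\Big((2s-1)iK'+\frac{(s-1)(2s-1)}{6}\Delta''\Big)\psi.
\end{equation*}
This operator is covariant under M\"obius maps $y=y(r)$. If $b$ is the pole of the map, it keeps its form when $\Delta$, $K$ and $\psi$ are replaced by $\Delta(dy/dr)^2$, $K\,dy/dr$ and $(r-b)^{1-2s}\psi$. This is clear for affine maps, where no factor is needed, and for $y=1/r$ it is checked on monomials.

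\begin{lemma}\label{moebius}
There is a quadratic polynomial $\kappa=-hy^2+\cdots$ with the following properties.
\begin{enumerate}
\item[(a)] Outgoing solutions of \eqref{radial} correspond bijectively to solutions of the equation $\cL[F,\kappa,|s|]\psi=\lambda\psi$ such that $\psi$ is analytic at $0$ and $(y_--y)^{-\nu}\psi$ is analytic at $y_-$. Here $\nu=|s|+2i\kappa(y_-)/F'(y_-)$, and $\Re\nu\ge0$.
\item[(b)] The polynomial $\tilde\kappa=\kappa+hF'$ satisfies $\tilde\kappa(0)=\sigma k$, $\tilde\kappa(y_-)=N(y_-)$ and $\tilde\kappa(y_+)^2=N(y_+)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residues $\rho(b)=K(b)/\Delta'(b)$ of $K/\Delta$ are
\begin{equation*}
\rho(\pm1)=\mp\frac{k}{2P(\pm1)},\qquad \rho(r_\pm)=\pm\frac{K(r_\pm)}{(1-r_\pm^2)d}.
\end{equation*}
Their sum is zero, and $\Im\rho(1)\le0\le\Im\rho(r_+)$. Direct calculation gives
\begin{equation}\label{pairs}
\rho(-1)+\rho(1)=-X,\quad \rho(-1)+\rho(r_+)=-Y,\quad \rho(-1)+\rho(r_-)=-\frac{N(y_+)}{F'(y_+)}.
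\end{equation}

Let $s\ge0$. The function $\psi=\Delta^se^{ir_K}R$ solves $\cL[\Delta,K,s]\psi=\lambda\psi$. The outgoing conditions say that $\psi$ is analytic at $r_+$ and equals $(1-r)^{s+2i\rho(1)}$ times an analytic function at $1$. The map
\begin{equation*}
y=(1-r_-^2)\frac{r-r_+}{r-r_-}
\end{equation*}
sends $(r_+,1,-1,r_-)$ to $(0,y_-,y_+,\infty)$. Its residue at $r_-$ is $\Delta'(r_-)$, so $\Delta(dy/dr)^2$ is a monic cubic in $y$, and therefore equals $F$. Take $\kappa=K\,dy/dr$. Since $\kappa\,dy/F=K\,dr/\Delta$, the residues of $\kappa/F$ at $0,y_-,y_+$ are $\rho(r_+),\rho(1),\rho(-1)$, and $h=\rho(r_-)$. The residues of $\tilde\kappa/F$ are obtained by adding $h$, and (b) follows from \eqref{pairs}.

Let $s<0$. Now $\psi=e^{-ir_K}R$ solves $\cL[\Delta,-K,|s|]\psi=\lambda\psi$. It is analytic at $1$ and has the exponent $|s|-2i\rho(r_+)$ at $r_+$. We repeat the argument with $y=\Pmax(1-r)/(1+r)$, which sends $(1,r_+,r_-,-1)$ to $(0,y_-,y_+,\infty)$, and with $\kappa=-K\,dy/dr$ and $h=-\rho(-1)$.
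\end{proof}

\subsection{The intertwining relation}
In the rest of this section we write $s$ for $|s|$ and $\cL$ for $\cL[F,\kappa,s]$. For distributions whose support is bounded above, let
\begin{equation*}
(I^\mu\psi)(y)=\frac1{\Gamma(\mu)}\int_y^\infty(\eta-y)^{\mu-1}\psi(\eta)\,d\eta,
\end{equation*}
continued analytically to all $\mu\in\mathbb{C}$. These operators form a group, commute with differentiation, do not enlarge the singular support, and satisfy $(I^{\mu+1}\psi)'=-I^\mu\psi$.

\begin{proposition}\label{inter}
If $\mu=-s+2ih$, then $I^\mu\cL=\tilde\cL I^\mu$, where
\begin{equation*}
\tilde\cL\chi=(F\chi')'-2i\tilde\kappa\chi'-i\tilde\kappa'\chi+\Big(\frac{1-s^2}{6}F''-4h\kappa'-2h^2F''\Big)\chi.
\end{equation*}
\end{proposition}

\begin{proof}
For a polynomial $p$, Taylor's formula gives
\begin{equation*}
I^\mu(p\psi)=\sum_{n\ge0}\frac{\mu(\mu+1)\cdots(\mu+n-1)}{n!}\,p^{(n)}I^{\mu+n}\psi.
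\end{equation*}
Write $\cL\psi=F\psi''+\beta\psi'+\gamma\psi$, where $\beta$ is quadratic and $\gamma$ is linear. With $\chi=I^\mu\psi$ we get
\begin{align*}
I^\mu\cL\psi={}&F\chi''+(\beta-\mu F')\chi'+\big(\gamma-\mu\beta'+\tfrac12\mu(\mu+1)F''\big)\chi\\
&+\mu\big((\mu+1)(\mu+2)-\tfrac12(\mu+1)\beta''+\gamma'\big)I^{\mu+1}\psi.
\end{align*}
Here $\beta''=6(1-s)+4ih$ and $\gamma'=(1-2s)(1-s+2ih)$. Hence the last coefficient is $\mu(\mu+2s)(\mu+s-2ih)$, which vanishes. For our value of $\mu$ the first line is $\tilde\cL\chi$.
\end{proof}

\begin{proposition}\label{equiv}
Let $\Im\omega\ge0$ and $\lambda\in\mathbb{C}$. Equation \eqref{radial} has a nontrivial outgoing solution if and only if \eqref{trans} has one.
\end{proposition}

\begin{proof}
Let $\psi\not\equiv0$ be as in Lemma \ref{moebius}(a). It continues analytically through the singular point $0$ to all of $(-\infty,y_-)$. Extend it by zero to $y>y_-$. Since $\nu=1-\beta(y_-)/F'(y_-)$ and $\Re\nu\ge0$, both $F\psi$ and $F\psi'+(\beta-F')\psi$ tend to $0$ at $y_-$. Therefore $\cL\psi=\lambda\psi$ holds on $\mathbb{R}$ in the sense of distributions.

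By Proposition \ref{inter}, $\chi=I^\mu\psi$ solves $\tilde\cL\chi=\lambda\chi$. It is smooth on $(-\infty,y_-)$, and so it is analytic at $0$. Near $y_-$ we apply
\begin{equation*}
I^\mu(y_--y)_+^{\alpha}=\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+\mu+1)}(y_--y)_+^{\alpha+\mu}
\end{equation*}
term by term, with $\alpha=\nu,\nu+1,\dots$. Both $\nu$ and $\nu+\mu=2iY$ have nonnegative real part, so the quotients are finite and nonzero, and they grow at most polynomially. Thus $\chi$ is $(y_--y)^{2iY}$ times an analytic function, and $\chi\not\equiv0$. The same argument applied to $I^{-\mu}$ leads from such a $\chi$ back to $\psi$.

Now put $\chi=v\exp(i\int\tilde\kappa/F)$. The conditions on $\chi$ become the outgoing conditions on $v$, and the equation becomes
\begin{equation*}
(Fv')'+\Big[\frac{\tilde\kappa^2}{F}-4h\kappa'-2h^2F''-w\Big]v=0.
\end{equation*}
Comparing the two leading terms at infinity shows that $4h\kappa'+2h^2F''$ is the polynomial part of $\tilde\kappa^2/F$. The remaining part vanishes at infinity. By Lemma \ref{moebius}(b) it has the same poles and residues as $N^2/F-k^2/y$, and so it equals this function. We have arrived at \eqref{trans}.
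\end{proof}

\section{The separation constant}\label{sec:ang}
We next collect the information that the angular equation gives about $\lambda$. Let $S$ be the angular part of a mode, with $\int_{-1}^1|S|^2dx=1$. Near $x=\pm1$ it equals $(1\mp x)^{|B(\pm1)/G'(\pm1)|}$ times an analytic function. The numbers $B(\pm1)$ do not depend on $\omega$. We keep $S$ fixed and regard
\begin{equation*}
\lambda_S(\omega)=\int_{-1}^1\big(G|S'|^2+V|S|^2\big)dx,\qquad V=\frac{B^2}{G}-2sH'-\frac{2s^2+1}{6}G'',
\end{equation*}
as a function of a free variable $\omega$. It is a polynomial of degree at most two with real coefficients. At the frequency of the mode it equals $\lambda$.

\begin{lemma}\label{bounds}
Let $\omega$ be real and $c=a\omega\operatorname{sgn}m$.
\begin{enumerate}
\item[(a)] If $s=0$, then $\lambda_S\ge\frac13(1-\tau)-\frac12d$. If also $|m|\ge\Pmax$ and $c\le|m|/2$, then $\lambda_S\ge\frac32(1-\tau)-2d$.
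\item[(b)] If $|s|=1$ and $m\ne0$, then $\lambda_S\ge|m|-2c$.
\item[(c)] If $|s|=2$, $|m|\ge\Pmax$ and $c\ge0$, then
\begin{equation*}
\lambda_S\ge3\max(|m|,2\Pmin)-2(1-\tau)-6c.
\end{equation*}
\item[(d)] If $m=\omega=0$, then $\lambda_S\ge\frac12(1-\tau)$ for $|s|=1$, and $\lambda_S\ge\frac52(1-\tau)$ for $|s|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $V$ is unchanged under $(H,s)\mapsto(-H,-s)$, and the reflection $x\mapsto-x$ changes the signs of $s$ and $\sigma$. We may therefore assume that $s\ge0$ and, if $m\neq0$, that $H=|m|-c(1-x^2)$. In this proof $\sigma$ can then have either sign. In both cases $2\tau\le|\sigma|<1+\tau$ and $d<1-\tau$. It follows that
\begin{equation}\label{xi}
\xi:=\frac{(1-\tau)(1-x^2)}{2P}\in[0,1].
\end{equation}
If $g$ is real and smooth on $[-1,1]$ and $g(\pm1)S(\pm1)=0$, integration by parts gives
\begin{equation}\label{hardy}
\lambda_S=\int_{-1}^1\Big(G\Big|S'+\frac gGS\Big|^2+U_g|S|^2\Big)dx\ge\inf U_g,\qquad U_g=V+g'-\frac{g^2}{G}.
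\end{equation}
For $g=B-G\psi'/\psi$ with $\psi>0$ on $(-1,1)$, we have $U_g=-\cM\psi/\psi$, where
\begin{equation*}
\cM\psi=G\psi''+\big((1-s)G'-2H\big)\psi'+\Big((2s-1)H'+\frac{(s-1)(2s-1)}{6}G''\Big)\psi.
\end{equation*}

{\em Proof of} (a). We use the identities $P'^2=4\tau P+d^2$ and $P-xP'-\tau(1-x^2)=1-\tau$. For $g=(1-x^2)P'/2$ they give
\begin{equation*}
U_g=\frac{H^2}{G}+\frac{1-\tau}{3}-\frac{d^2\xi}{2(1-\tau)},
\end{equation*}
which proves the first bound. In the second bound $S(\pm1)=0$, since $m\ne0$. For $g_0=xP+(1-x^2)P'$ we find
\begin{equation*}
U_{g_0}=\frac{H^2-P^2}{G}+\frac73(1-\tau)-\frac{2d^2\xi}{1-\tau}.
\end{equation*}
The assumptions imply $H\ge\Pmax(1+x^2)/2\ge P(1-\xi)$. Hence $U_{g_0}\ge(1-\tau)(\frac43+\frac\xi2)-2d$. The polynomial $J=g_0+xP$ satisfies
\begin{equation*}
\xi'=-\frac{(1-\tau)J}{2P^2},\qquad \frac{J^2}{P^2}=4-8\xi+\frac{4d^2\xi^2}{(1-\tau)^2},\qquad 2xJ+(1-x^2)J'=4P(1-\xi).
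\end{equation*}
In particular $4-8\xi\le J^2/P^2\le4$. For $g=g_0-\xi J/20$ we obtain
\begin{equation*}
\frac{U_g-U_{g_0}}{1-\tau}=\frac1{40}\Big(\frac{3J^2}{P^2}-4+4\xi\Big)-\frac{\xi J^2}{800P^2}\ge\frac15-\frac\xi2-\frac1{200}.
\end{equation*}
Since $\frac43+\frac15-\frac1{200}>\frac32$, the second bound follows.

{\em Proof of} (b). Take $\psi=1+x$. Then $U_g=2|m|/(1+x)-2c\ge|m|-2c$. The boundary terms vanish because $B(-1)>0$ and $g(1)=B(1)$.

{\em Proof of} (c). For $\psi_0=(1+x)^3$, using $|m|\ge P(-1)$,
\begin{equation*}
-\frac{\cM\psi_0}{\psi_0}=\frac{6(|m|-P(-1))}{1+x}+1+3\sigma+5\tau-6c\ge3|m|-2(1-\tau)-6c.
\end{equation*}
Take $\psi=\psi_0(1-x)^p$ with $p=\max(0,2-|m|/\Pmin)$. Then
\begin{equation*}
\frac{\cM\psi_0}{\psi_0}-\frac{\cM\psi}{\psi}=p\Big[\frac{2((2-p)P-|m|)}{1-x}+(3+p)P-(1+x)P'+2c(1+x)\Big].
\end{equation*}
If $p>0$, the first term in the bracket is nonnegative. The polynomial
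\begin{equation*}
3P-(1+x)P'=3+\sigma-2(\sigma+\tau)x+\tau x^2
\end{equation*}
is monotone on $[-1,1]$. Its minimum is $3-\sigma-\tau\ge3\Pmin$ if $\sigma>0$, and it is $3\Pmin$ if $\sigma<0$. So the difference above is at least $3p\Pmin$, which gives the bound. As for the boundary terms, $S(-1)=0$ because $B(-1)>0$. If $S(1)\ne0$, then $B(1)=|m|-2P(1)=0$, so $p=0$ and $g(1)=0$.

{\em Proof of} (d). Here $S(\pm1)=0$. The choice $\psi=(1-x^2)^{s-1/2}$ gives $U_g=P/(1-x^2)$ for $s=1$, and $U_g=1-\tau+3P/(1-x^2)$ for $s=2$. Now apply \eqref{xi}.
\end{proof}

\section{Real frequencies}\label{sec:real}
In this section $\omega$ and $\lambda$ are real, and we show that \eqref{trans} has no outgoing solution if $\lambda$ is at least as large as Lemma \ref{bounds} guarantees. Let $dz=dy/F$, and denote $d/dz$ by a dot. Then $z$ runs over $\mathbb{R}$ and \eqref{trans} reads $\ddot v+Qv=0$.

We say that $\omega$ lies in the \textit{window} if $N$ changes sign at some $y_0\in(0,y_-)$. At such a frequency an outgoing solution is a pure wave at both ends, travelling in one direction. The following lemma shows that this cannot happen for a barrier of a suitable shape. It is in the spirit of the classical monotonicity theorems for the modulus of oscillatory solutions \cite{hartman}.

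\begin{lemma}\label{barrier}
Let $Q$ be real and analytic on $[0,y_-]$, and let $0<y_1<y_2<y_-$. Suppose that $Q<0$ on $(y_1,y_2)$ and $Q>0$ on $[0,y_1)\cup(y_2,y_-]$. Suppose that $Q'<0$ on $(0,y_1)$ and $Q'>0$ on $(y_2,y_-)$, and that $\ell=Q^{-1/2}$ is a convex function of $z$ on these two intervals. Then no nontrivial solution of $\ddot v+Qv=0$ is, at each endpoint, a purely imaginary power of the distance to that endpoint times an analytic function.
\end{lemma}

\begin{proof}
Let $v$ be such a solution. As $z\to-\infty$, $|v|$ has a positive limit and $\dot v/v\to\pm i\sqrt{Q(0)}$. Replacing $v$ by $\bar v$ if necessary, we may assume that the sign is $+$. In particular, the constant $\Im(\bar v\dot v)$ is not zero, and $v$ has no zeros.

The function $n=|v|^2$ is analytic at $y=0$ and satisfies $\dddot n+4Q\dot n+2\dot Qn=0$. Let $Q_ly^l$ be the first nonconstant term in the Taylor series of $Q$, so that $Q_l<0$. Comparing coefficients, we see that the first nonconstant term of $n$ is $n_ly^l$, with
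\begin{equation*}
\big(l^2F'(0)^2+4Q(0)\big)n_l=-2Q_ln(0)>0.
\end{equation*}
Thus $p:=\dot n/2=\Re(\bar v\dot v)$ is positive near $y=0$. On $(0,y_1)$ define
\begin{equation*}
E=\ell\,\big|\dot v-iv/\ell\big|^2-\dot\ell\,p=\ell|\dot v|^2+|v|^2/\ell-2\Im(\bar v\dot v)-\dot\ell\,p.
\end{equation*}
Since $\dot p=|\dot v|^2-|v|^2/\ell^2$, we have $\dot E=-\ddot\ell\,p$. Moreover, $E\to0$ as $z\to-\infty$.

Suppose that $p$ has a first zero $z_0$ in this interval. The definition of $E$ gives $E(z_0)\ge0$. On the other hand, $\ddot\ell\ge0$, and $\ddot\ell$ does not vanish identically on $(-\infty,z_0)$, because $\dot\ell$ is positive and tends to $0$ at $-\infty$. Hence $E(z_0)=-\int_{-\infty}^{z_0}\ddot\ell\,p\,dz<0$, a contradiction.

We conclude that $p\ge0$ at $y_1$. The same argument from the other end gives $p\le0$ at $y_2$. This is impossible, since $\dot p=|\dot v|^2-Q|v|^2>0$ on $(y_1,y_2)$.
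\end{proof}

We now return to the polynomial $Q$ of \eqref{trans}.

\begin{definition}\label{adm}
A real number $\lambda$ is \emph{admissible} for a real pair $(\omega,m)$ if the following conditions hold.
\begin{enumerate}
\item[(a)] If $\omega=am=0$, then $w>0$ on $(0,y_-)$.
\item[(b)] If $\omega$ lies in the window, then $Q(y_0)<0$ and $Q'(0)\le0<Q'(y_-)$. For $s=0$ we also require $w(0)+2(1-\tau)\ge\frac{25}6y_-$.
\end{enumerate}
\end{definition}

Each condition is preserved when $\lambda$ increases. The admissible numbers therefore form an interval.

\begin{proposition}\label{real}
Let $|s|\in\{0,1,2\}$. If $\lambda$ is admissible for $(\omega,m)$, then \eqref{trans} has no nontrivial outgoing solution.
\end{proposition}

\begin{proof}
Let $v\not\equiv0$ be outgoing. If $N\equiv0$, then $\omega=am=0$ and $v$ is analytic on $[0,y_-]$. Hence $\int(F|v'|^2+w|v|^2)dy=0$, contrary to (a). Let $N\not\equiv0$. Evaluating the constant $\Im(\bar v\dot v)$ at both ends gives
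\begin{equation*}
\frac{\sigma}{1+\tau}N(0)\,|v|^2(0)+N(y_-)\,|v|^2(y_-)=0.
\end{equation*}
So $N(0)N(y_-)<0$, and $\omega$ lies in the window. It remains to verify the assumptions of Lemma \ref{barrier}.

The polynomial $Q$ is positive at $0$ and $y_-$ and negative at $y_0$. It thus has roots $y_1\in(0,y_0)$ and $y_2\in(y_0,y_-)$. With $f=Q'/Q$ we have
\begin{equation*}
\ddot\ell=\tfrac14F^2\ell\big(f^2-2f'-2fF'/F\big).
\end{equation*}
We claim that $Q$ has no other root in $[0,y_-]$, and that on $(0,y_1)\cup(y_2,y_-)$
\begin{equation}\label{claim}
f'<0,\qquad\text{and}\qquad -2f'\ge(F'/F)^2\ \text{ wherever }fF'>0.
\end{equation}
Together with $Q'(0)\le0<Q'(y_-)$, the first inequality gives $f<0$ on $(0,y_1)$ and $f>0$ on $(y_2,y_-)$. Both inequalities together give $\ddot\ell\ge0$. So the claim implies the proposition. Because of these signs of $f$, the second inequality is needed only where $F'<0$ on the left interval and where $F'>0$ on the right one. There, with $D=y_--y$,
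\begin{equation}\label{logF}
|F'/F|\le\frac2D-\frac1{y_-}\quad\text{(left)},\qquad |F'/F|\le\frac1y\quad\text{(right)}.
\end{equation}

Let $|s|\ge1$. For $|s|=1$ the degree of $Q$ is at most three, and by parity a third root cannot lie in $[0,y_-]$. For $|s|=2$, $Q$ is a quartic with negative leading coefficient, so it has a root on each side of $[0,y_-]$. In both cases all roots are real, and
\begin{equation*}
-f'\ge(y-y_1)^{-2}+(y-y_2)^{-2}.
\end{equation*}
This is at least $2/D^2$ on the left and at least $2/y^2$ on the right. Now \eqref{claim} follows from \eqref{logF}.

Let $s=0$. Then $Q$ is a monic quartic whose roots have sum $w(0)+2(1-\tau)$. Write $Q=(y-y_1)(y-y_2)\tilde Q$, and let $y_c$ be the mean of the two roots of $\tilde Q$. By (b),
\begin{equation}\label{yc}
y_c\ge\tfrac{13}{12}y_-+\tfrac12(2y_--y_1-y_2).
\end{equation}
If the roots of $\tilde Q$ are real, one of them exceeds $y_-$, and by parity the other is not in $[0,y_-]$. Hence $\tilde Q>0$ on $[0,y_-]$ in every case, and there
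\begin{equation*}
(\ln\tilde Q)''=\frac{2}{\tilde Q}-\frac{4(y_c-y)^2}{\tilde Q^2}\le\frac1{4(y_c-y)^2}.
\end{equation*}
On the left interval, \eqref{yc} gives $(y_c-y)^2\ge(D+y_-/12)^2\ge Dy_-/3$. Since $D<y_-$,
\begin{equation*}
-2f'\ge\frac4{D^2}-\frac{3}{2Dy_-}>\Big(\frac2D-\frac1{y_-}\Big)^2.
\end{equation*}
On the right interval, \eqref{yc} gives $y_c-y\ge(y-y_1)/2$, so that $-f'\ge(y-y_2)^{-2}>y^{-2}$. Again \eqref{claim} follows from \eqref{logF}.
\end{proof}

\begin{proposition}\label{check}
Let $\omega$ be real and $|s|\in\{0,1,2\}$.
\begin{enumerate}
\item[(a)] The number $5$ is admissible for every real $m$.
\item[(b)] Assume \eqref{string}, and assume $q=0$ if $|s|=2$. Then $\lambda_S(\omega)$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
We first record some formulas that hold in the window. Put $\epsilon=(1-\tau)/(1+\tau)$ and $\theta=y_0/(1-\tau)\in(0,1)$. Then $k=\theta\epsilon j$, and
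\begin{equation}\label{window}
2\omega=j(1+\theta\epsilon),\qquad 2am=j\big(1-\theta\epsilon+a^2(1+\theta\epsilon)\big).
\end{equation}
We have $a^2\le\tau<(1-\theta\epsilon)/(1+\theta\epsilon)$. Therefore $am\ne0$ and $0<c<|m|/2$. Moreover,
\begin{align}
Q(y_0)&=-F(y_0)\big(w(y_0)+k^2/y_0\big),\label{Q1}\\
Q'(0)&=-2\theta\epsilon(1+\tau)(1-\theta\epsilon^2)j^2-y_-y_+w(0),\label{Q2}\\
Q'(y_-)&=2j^2(y_--y_0)+2d\big(k^2+y_-w(y_-)\big).\label{Q3}
\end{align}
These have the required signs whenever $w>0$ on $[0,y_-]$. This proves (a), because for $\lambda=5$ we have $w\ge3$, and $w(0)\ge5$ if $s=0$.

Now let $\lambda=\lambda_S(\omega)$, and suppose first that $\omega=am=0$. For $s=0$, Lemma \ref{bounds} gives $w\ge d/2$. For $|s|=1$ it gives $w=\lambda>0$. For $|s|=2$ it gives $w\ge3y$, where we use $\max(\Pmax,2\Pmin)\ge\frac43(1+\tau)$ if $m\neq0$.

Suppose next that $\omega$ lies in the window, so that $|m|\ge\Pmax$. For $|s|=1$ we have $w\ge|m|-2c>0$. For $s=0$ we have $w(0)\ge\frac{13}6(1-\tau)-2d$. This implies both $w>0$ on $[0,y_-]$ and $w(0)+2(1-\tau)\ge\frac{25}6y_-$.

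It remains to treat $|s|=2$, where $w$ may be negative. Here $a^2=\tau>0$. Set
\begin{equation*}
\bar m=\frac{|m|}{1+\tau},\qquad\bar\sigma=\frac{\sigma}{1+\tau},\qquad n=\max(0,2-2\bar\sigma-\bar m),\qquad\zeta=\frac{\theta(1-\epsilon^2)}{1-\theta\epsilon^2}.
\end{equation*}
Then $\bar m\ge1+\bar\sigma$ and $0<\zeta\le\theta<1$. From \eqref{window} and $4\tau=(1+\tau)^2(1-\epsilon^2)$ we obtain
\begin{equation*}
j^2=\frac{4\tau\bar m^2}{(1-\theta\epsilon^2)^2},\qquad |m|-2c=(1-\tau)\bar m(1-\zeta),\qquad\frac{k^2}{y_0}=\frac{(1-\tau)\zeta\bar m^2}{1-\theta\epsilon^2}.
\end{equation*}
By Lemma \ref{bounds}(c), the number $W=w(0)/(1-\tau)$ satisfies
\begin{equation*}
W\ge(1-\zeta)(3\bar m+3n-4)+\zeta(3n-4).
\end{equation*}
The first term is nonnegative, because $\bar m+n\ge\max(1+\bar\sigma,2-2\bar\sigma)\ge\frac43$. Consequently,
\begin{equation}\label{depth}
\frac{w(y_0)+k^2/y_0}{1-\tau}\ge W+3\theta+\zeta\bar m^2\ge\zeta(3n-1+\bar m^2)>0,
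\end{equation}
and $Q(y_0)<0$ by \eqref{Q1}. Next, \eqref{Q2} and $y_-y_+=(1+\tau)^2(1-\bar\sigma^2)$ give
\begin{equation*}
-\frac{Q'(0)}{(1-\tau)y_-y_+}=W+\frac{2\zeta\bar m^2}{1-\bar\sigma^2}\ge\zeta\Big(3n-4+\frac{2\bar m}{1-\bar\sigma}\Big)\ge\zeta n\Big(3-\frac2{1-\bar\sigma}\Big).
\end{equation*}
The last expression is nonnegative, since $n>0$ forces $\bar\sigma<\frac13$. Finally, $w$ is increasing, so \eqref{depth} gives $w(y_-)>-k^2/y_0$. By \eqref{Q3},
\begin{equation*}
Q'(y_-)>2(y_--y_0)\big(j^2-d\,k^2/y_0\big)>0,
\end{equation*}
because $k^2/y_0=\theta\epsilon j^2/(1+\tau)<j^2$ and $d<1$.
\end{proof}

\section{Frequencies in the upper half-plane}\label{sec:upper}
To exclude growing modes we deform the problem and show that no frequency can cross the real axis. This strategy goes back to the early work on the Kerr metric \cite{hw}. Since the angular function is kept fixed, only the ordinary differential equation \eqref{trans} has to be deformed. The next lemma prevents frequencies from escaping to infinity.

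\begin{lemma}\label{apriori}
Let $\lambda=l_2\omega^2+l_1\omega+l_0$ with real coefficients and $l_2\le2a^2/(1-\tau)$. Let $Q_0$ be the polynomial $Q$ at $\omega=0$. If \eqref{trans} has a nontrivial outgoing solution with $\Im\omega>0$, then
\begin{equation*}
d^2|\omega|^2\le\max_{[0,y_-]}Q_0.
\end{equation*}
\end{lemma}

\begin{proof}
Write $Q=Q_2\omega^2+Q_1\omega+Q_0$, where the $Q_i$ are real polynomials in $y$. Expanding the definition of $Q$, we find
\begin{equation*}
Q_2+l_2F=(1+a^2)^2\sigma^2-4(1+a^2)(\tau-a^2)y-4a^2y^2.
\end{equation*}
Since $\sigma^2=d^2+4\tau$ and $\tau\ge a^2$, the right-hand side is at least $d^2+4a^2((1+a^2)^2-y^2)$ on $[0,y_-]$. On the same interval $F\le y(1-\tau-y)^2\le(1-\tau)(1-y)$. Hence $Q_2\ge d^2$.

An outgoing solution $v$ decays exponentially as $z\to\pm\infty$. Multiplying $\ddot v+Qv=0$ by $\bar v$ and integrating, we see that $\omega$ is a nonreal root of a real quadratic polynomial. The product of the two roots is
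\begin{equation*}
|\omega|^2=\frac{\int(Q_0|v|^2-|\dot v|^2)\,dz}{\int Q_2|v|^2\,dz},
\end{equation*}
and the bound follows.
\end{proof}

\begin{theorem}\label{main}
Consider a subextremal spinning C-metric. Let $s\in\{0,\pm1\}$, or let $s=\pm2$ and $q=0$. If $m$ satisfies \eqref{string}, there is no mode with $\Im\omega\ge0$. In particular, a black hole accelerated by strings is mode stable.
\end{theorem}

\begin{proof}
Suppose that there is such a mode, with angular part $S$. For $0\le t\le2$ consider \eqref{trans} with $(\lambda,m)$ replaced by
\begin{equation*}
(\lambda_t(\omega),m_t)=
\begin{cases}
\big((1-t)\lambda_S(\omega)+5t,\ m\big),&0\le t\le1,\\
\big(5,\ (2-t)m\big),&1\le t\le2.
\end{cases}
\end{equation*}
Let $v_0=y^{-iX}(1+O(y))$ and $v_1=(y_--y)^{iY}(1+O(y_--y))$ be the Frobenius solutions at the two endpoints. Their exponents have nonnegative real parts for $\Im\omega\ge0$. The Wronskian
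\begin{equation*}
\mathcal{W}_t(\omega)=F(v_0v_1'-v_0'v_1)
\end{equation*}
is therefore holomorphic in a neighborhood of the closed upper half-plane and jointly continuous in $(t,\omega)$. It vanishes exactly when a nontrivial outgoing solution exists. By Proposition \ref{equiv}, $\mathcal{W}_0$ vanishes at the frequency of the mode.

For real $\omega$ the admissible numbers form an interval, so Proposition \ref{check} shows that $\lambda_t(\omega)$ is admissible for $(\omega,m_t)$. By Proposition \ref{real}, no $\mathcal{W}_t$ has a real zero.

The coefficient of $\omega^2$ in $\lambda_S$ is $a^2\int_{-1}^1(1-x^2)P^{-1}|S|^2dx$. By \eqref{xi} it is at most $2a^2/(1-\tau)$. Thus Lemma \ref{apriori} applies, and all zeros with $\Im\omega>0$ lie in a bounded set that does not depend on $t$. By the argument principle their number does not depend on $t$ either. At $t=2$ we have $Q_0=-Fw\le0$, and Lemma \ref{apriori} shows that there are no such zeros. Hence $\mathcal{W}_0$ has no zero in the closed upper half-plane, which is a contradiction.
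\end{proof}

Condition \eqref{string} was not used for $s=\pm1$. For $s=0$ it was used only in the window, which is empty when $a=0$. In these two cases the theorem holds for every real $m$, and hence also in the presence of struts.

\section{Growing modes in the presence of a strut}\label{sec:strut}
We end with an example which shows that the gravitational case does depend on \eqref{string}. Let $a=q=0$. Then $\tau=0$, $\sigma=d=2M$, $\Pmin=1-\sigma$ and $\Pmax=1+\sigma$. The angular equation does not involve $\omega$.

\begin{theorem}\label{strut}
Let $a=q=0$, $|s|=2$, $sm<0$ and $2\Pmin\le|m|\le\frac23\Pmax$. Then there is a mode with $\omega\in i(0,\infty)$.
\end{theorem}

\begin{proof}
By the symmetry $(H,s)\mapsto(-H,-s)$ of \eqref{angular}, we may take $s=2$ and $H=|m|$ in the angular equation. Put $\delta=|m|/\Pmax\le\frac23$, and let
\begin{equation*}
\psi=(1+x)^{2+\delta},\qquad S_0=\psi\exp\Big(-\int B/G\Big).
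\end{equation*}
The exponent of $S_0$ is $1+\delta/2$ at $x=-1$. At $x=1$ it is $B(1)/|G'(1)|$, which is nonnegative because $|m|\ge2\Pmin$. So $S_0$ lies in the form domain of the Friedrichs realization of \eqref{angular}. This realization has discrete spectrum and bounded eigenfunctions \cite{zettl}.

For $S=S_0$ and $g=B-G\psi'/\psi$ the square in \eqref{hardy} vanishes, and
\begin{align*}
U_g&=(1+3\sigma)(\delta^2+\delta-1)+\sigma(1-\delta^2)(1+x)\\
&\le(1+\sigma)(\delta^2-1)+(1+3\sigma)\delta\le-\tfrac59(1+\sigma)+\tfrac23(1+3\sigma)<\tfrac12(1+3\sigma).
\end{align*}
Hence the lowest eigenvalue satisfies $\lambda<\frac12(1+3\sigma)$.

For this $\lambda$ we have $w=\lambda-2+3y$ and $Q=\sigma^2\omega^2-Fw$. Equation \eqref{trans} becomes
\begin{equation*}
-\ddot v+Fw\,v=\sigma^2\omega^2v.
\end{equation*}
The potential $Fw$ decays exponentially in $z$, and
\begin{equation*}
\int_{\mathbb{R}}Fw\,dz=\int_0^{1-\sigma}w\,dy=(1-\sigma)\Big(\lambda-\frac{1+3\sigma}2\Big)<0.
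\end{equation*}
A Schr\"odinger operator on the line with such a potential has a negative eigenvalue. We write this eigenvalue as $\sigma^2\omega^2$ with $\omega\in i(0,\infty)$. The eigenfunction decays at both ends, so it is outgoing. Proposition \ref{equiv} turns it into an outgoing solution of \eqref{radial}.
\end{proof}

Take $C=1/\Pmin$, so that the half-axis $x=1$ is regular and the other half is a strut. The second azimuthal harmonic then has $|m|=2\Pmin$. It satisfies the assumption of Theorem \ref{strut} exactly when $\sigma\ge\frac12$. Restoring the units, we find that for $\frac12\le2AM<1$ the Teukolsky equation of spin $\pm2$ has an exponentially growing mode if the black hole is pushed by a strut. By Theorem \ref{main}, it has none if the same black hole is pulled by a string.

\begin{thebibliography}{99}
\bibitem{ak} R.~Al-Aifari and A.~Katsevich, {\em Spectral analysis of the truncated Hilbert transform with overlap}, SIAM J. Math. Anal., 46 (2014), pp.~192--213.
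\bibitem{ampw} L.~Andersson, S.~Ma, C.~Paganini, and B.~F. Whiting, {\em Mode stability on the real axis}, J. Math. Phys., 58 (2017), 072501.
\bibitem{bcg} D.~Bini, C.~Cherubini, and A.~Geralico, {\em Massless field perturbations of the spinning C metric}, J. Math. Phys., 49 (2008), 062502.
\bibitem{ctdc} M.~Casals and R.~Teixeira da Costa, {\em Hidden spectral symmetries and mode stability of subextremal Kerr(-de Sitter) black holes}, Comm. Math. Phys., 394 (2022), pp.~797--832.
\bibitem{cch} T.~Chen, R.-G. Cai, and B.~Hu, {\em Quasinormal modes of gravitational perturbation for uniformly accelerated black holes}, Phys. Rev. D, 109 (2024), 084049.
\bibitem{dfm} K.~Destounis, R.~D.~B. Fontana, and F.~C. Mena, {\em Accelerating black holes: quasinormal modes and late-time tails}, Phys. Rev. D, 102 (2020), 044005.
\bibitem{gp} J.~B. Griffiths and J.~Podolsk\'y, {\em Accelerating and rotating black holes}, Classical Quantum Gravity, 22 (2005), pp.~3467--3479.
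\bibitem{hw} J.~B. Hartle and D.~C. Wilkins, {\em Analytic properties of the Teukolsky equation}, Comm. Math. Phys., 38 (1974), pp.~47--63.
\bibitem{hartman} P.~Hartman, {\em On differential equations and the function $J_\mu^2+Y_\mu^2$}, Amer. J. Math., 83 (1961), pp.~154--188.
\bibitem{hintz} P.~Hintz, {\em Mode stability for the Klein--Gordon equation on subextremal Kerr--de Sitter spacetimes}, arXiv:2608.25868 (2026).
\bibitem{hiz} S.~Hollands, A.~Ishibashi, and J.~Zahn, {\em Hidden symmetry of Kerr-deSitter from manifest symmetry of Painlev\'e VI}, arXiv:2608.02259 (2026).
\bibitem{ht} K.~Hong and E.~Teo, {\em A new form of the rotating C-metric}, Classical Quantum Gravity, 22 (2005), pp.~109--117.
\bibitem{ks} A.~Ya. Kazakov and S.~Yu. Slavyanov, {\em Integral equations for special functions of Heun class}, Methods Appl. Anal., 3 (1996), pp.~447--456.
\bibitem{kofron} D.~Kofro\v{n}, {\em Separability of test fields equations on the C-metric background. II. Rotating case and the Meissner effect}, Phys. Rev. D, 93 (2016), 104012.
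\bibitem{pd} J.~F. Pleba\'nski and M.~Demia\'nski, {\em Rotating, charged, and uniformly accelerating mass in general relativity}, Ann. Physics, 98 (1976), pp.~98--127.
\bibitem{sr} Y.~Shlapentokh-Rothman, {\em Quantitative mode stability for the wave equation on the Kerr spacetime}, Ann. Henri Poincar\'e, 16 (2015), pp.~289--345.
\bibitem{silva} F.~Silva, {\em Fields on accelerating and super accelerating black holes: stability, quasinormal modes, greybody factors and strong cosmic censorship}, arXiv:2610.28796 (2026).
\bibitem{umetsu} H.~Umetsu, {\em A conserved energy integral for perturbation equations in the Kerr--de Sitter geometry}, Progr. Theoret. Phys., 104 (2000), pp.~743--755.
\bibitem{whiting} B.~F. Whiting, {\em Mode stability of the Kerr black hole}, J. Math. Phys., 30 (1989), pp.~1301--1305.
\bibitem{xl} W.~Xiong and P.-C. Li, {\em Quasinormal modes of rotating accelerating black holes}, Phys. Rev. D, 108 (2023), 044064.
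\bibitem{zettl} A.~Zettl, {\em Sturm--Liouville Theory}, American Mathematical Society, Providence, RI, 2005.
\end{thebibliography}

\end{document}
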